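\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\IOB}{\textsc{$k$-IOB}}
\newcommand{\LOB}{\textsc{$k$-LOB}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tw}{\mathbf{tw}}

\title{Two Trees Suffice: A Simpler Route to Subexponential Algorithms for Out-Branchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010 Dorn, Fomin, Lokshtanov, Raman and Saurabh proved that {\sc $k$-Leaf Out-Branching} can be solved in time $2^{\cO(\sqrt k\log k)}n+n^{\cO(1)}$ on digraphs whose underlying graph is $H$-minor-free, for every fixed $H$. Their proof transforms the input into a $2$-connected digraph, applies two extremal theorems of Daligault and Thomass\'e, and then uses the linear grid minor theorem and a polynomial kernel.

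We give a short proof that needs none of these steps. After applying one contraction rule, we compare two independent spanning trees along five consecutive vertices. This shows that a no-instance has bandwidth at most three once $\cO(k)$ vertices are deleted. Every statement about digraphs that we use, including the existence of the two trees, is proved here, and only three classical facts about undirected graphs are quoted. The proof gives the stronger bound $2^{\cO(\sqrt k)}+n^{\cO(1)}$ of Bonamy, Kowalik, Pilipczuk and Soca{\l}a. A few more lines give the same bound for {\sc $k$-Internal Out-Branching}.
\end{abstract}

\section{Introduction}

Many parameterized problems can be solved in time $2^{o(k)}n^{\cO(1)}$ on graphs excluding a fixed minor. The usual explanation is bidimensionality~\cite{DFHT}: a large grid minor determines the answer, and a graph without one has small treewidth. For a digraph the answer depends on the orientation of the grid, and this reasoning breaks down. Dorn, Fomin, Lokshtanov, Raman and Saurabh~\cite{DFLRS} nevertheless found subexponential algorithms for two problems about {\em out-branchings}, that is, spanning trees with all arcs directed away from a root. A vertex of such a tree is a {\em leaf} if it has no children, and {\em internal} otherwise.

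\begin{quote}
{\sc $k$-Leaf Out-Branching} (\LOB): Does a given digraph have an out-branching with $k$ or more leaves?

{\sc $k$-Internal Out-Branching} (\IOB): Does a given digraph have an out-branching with $k$ or more internal vertices?
\end{quote}

The fixed-parameter tractability of \LOB{} was established by Alon et al.~\cite{AFGKS} for strongly connected digraphs and by Bonsma and Dorn~\cite{BD} in general. For a prescribed root, Fernau et al.~\cite{Fernau} found a cubic kernel, and Daligault and Thomass\'e~\cite{DT} a quadratic one. The main theorem of Dorn et al.~\cite[Theorem~1]{DFLRS} solves \LOB{} in time $2^{\cO(\sqrt k\log k)}n+n^{\cO(1)}$ when the underlying graph is $H$-minor-free. Their Theorem~2 removes the logarithm for planar digraphs, and their Theorem~3 solves \IOB{} in time $2^{\cO(\sqrt k\log k)}+n^{\cO(1)}$ when $H$ is an apex graph. Bonamy et al.~\cite{BKPS} later refined the structural analysis of~\cite{DT,DFLRS,GRK} to obtain linear kernels. They deduced the bound $2^{\cO(\sqrt k)}+n^{\cO(1)}$ for both problems and every $H$.

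\medskip\noindent\textbf{Our contribution.}
We give a short and elementary proof of this last bound, and hence of Theorems~1--3 of~\cite{DFLRS}. We keep the plan that Dorn et al.\ use for \LOB{}: show that a reduced no-instance is $\cO(k)$ vertex deletions away from constant width, infer that its treewidth is $\cO(\sqrt k)$, and run dynamic programming.

\smallskip\noindent\textbf{Two independent out-branchings.}
The difficulty lies in the first step. In~\cite{DFLRS}, cut vertices are divided into three types and eliminated by a contraction, a duplication and a second contraction. Two theorems of~\cite{DT} are applied to the resulting $2$-connected digraph, and the conclusion is carried back through the transformations. The analysis in~\cite{BKPS} builds on this approach.

We leave the cut vertices in place and use two facts that hold in every rooted digraph. First, there are two out-branchings whose paths to any vertex meet only where they must (Lemma~\ref{lem:two}). Second, for any out-branching of a no-instance, all but $\cO(k)$ vertices are entered only from their parent and their descendants (Lemma~\ref{lem:regular}). After one contraction rule, these facts force almost all vertices to be entered only by short arcs (Claim~\ref{claim:short}). This claim is the new step, and it replaces the whole case analysis.

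Both facts have a history. Lemma~\ref{lem:two} is due to Whitty~\cite{Whitty} for $2$-connected digraphs, with further proofs by Plehn~\cite{Plehn}, Cheriyan and Reif~\cite{CR} and Huck~\cite{Huck}. The general form is due to Georgiadis and Tarjan~\cite{GT}, and our greedy proof builds a version of their low-high order. Lemma~\ref{lem:regular} combines the bound for acyclic digraphs and the left--right splitting of arcs from~\cite{DT}; we prove it by a direct exchange, in the spirit of the local search in~\cite{AFGKS}. The idea of comparing two trees also appears in~\cite{DT}, for the $2$-connected case. The contraction rule is a variant of one in~\cite{Fernau,DFLRS}.

\smallskip\noindent\textbf{No grids, kernels or layering.}
For the second step, Dorn et al.\ use the linear grid minor theorem~\cite{DH}, whose proof rests on the graph minor structure theorem. We use edge counting and the separator theorem instead, adapting the marking and contraction arguments of Kim et al.~\cite{Kim}. The same lemma settles \IOB{} when it is combined with the vertex cover bound of Gutin, Razgon and Kim~\cite{GRK}. Neither algorithm uses a kernel or a layering.

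\section{Preliminaries}

Digraphs have no loops or parallel arcs, but may contain both $uv$ and $vu$. We write $UG(D)$ for the simple undirected graph underlying $D$, and $n$ for the number of vertices of the input. To {\em contract} an arc is to identify its ends and discard loops and repeated arcs.

A digraph $D$ is {\em rooted} if it comes with a vertex $r$ from which all vertices are reachable. Out-branchings of a rooted digraph always have root $r$, and $\ell(D)$ is the largest number of leaves in one of them. A vertex $x$ {\em dominates} $y$ if every directed path from $r$ to $y$ contains $x$.

In an out-branching, each vertex counts as its own ancestor and descendant. If $uv$ is an arc of $D$ and $u$ is not a descendant of $v$, then making $u$ the parent of $v$ gives an out-branching again. We call this {\em moving $v$ under $u$}. A {\em preorder} lists the vertices in the order in which a depth-first traversal of the tree first visits them. Thus a vertex precedes its proper descendants, and an only child comes immediately after its parent.

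For an undirected graph $G$, we write $\tw(G)$ for its treewidth and $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. A graph has {\em bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ positions apart. By the Helly property of subtrees, vertices that pairwise share a bag of a tree decomposition all lie in one bag.

Throughout, $H$ is a fixed graph, and hidden constants may depend on it. We quote three results.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(F1)] There is an integer $d=d(H)$ such that every $H$-minor-free graph $G$ has at most $d\,|V(G)|$ edges~\cite{Mader}.
\item[(F2)] Every $H$-minor-free graph $G$ has treewidth $\cO(\sqrt{|V(G)|})$~\cite{AST}.
\item[(F3)] Given an $n$-vertex graph $G$ and an integer $w$, in time $2^{\cO(w)}n^{\cO(1)}$ one can either conclude that $\tw(G)>w$ or find a tree decomposition of width $\cO(w)$~\cite{RS}; see also~\cite[Chapter~7]{Book}.
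\end{itemize}

\section{Many Leaves -- Two Independent Out-Branchings}

We begin with the only lemma that involves $H$. It is a special case of~\cite[Lemma~1]{DFLRS}, proved here without grid minors.

\begin{lemma}\label{lem:tw}
Let $G$ be $H$-minor-free and let $s\ge1$. If $G-S$ has bandwidth at most $3$ for some set $S$ of at most $s$ vertices, then $\tw(G)=\cO(\sqrt s)$.
\end{lemma}
\begin{proof}
Scan the ordering of $G-S$ from left to right. Place a cut as soon as the vertices scanned since the last cut contain a connected set with more than $d$ neighbors in $S$. If there are $q$ cuts, then contracting these $q$ sets and applying (F1) gives $(d+1)q\le d(q+s)$, so $q\le ds$. Let $Z$ consist of $S$ and the (up to) three vertices preceding each cut. Then $|Z|=\cO(s)$, and no edge of $G-Z$ crosses a cut.

A component $C$ of $G-Z$ has at most $d$ neighbors in $S$, since no cut was placed right after its last vertex. Its other neighbors are among the triples preceding the nearest cut on each side. Hence $|N(C)|\le d+6$.

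Choose a maximal family $\mathcal F$ of components of $G-Z$ that can be assigned distinct two-element sets $\{a_C,b_C\}\subseteq N(C)$. Contracting each $C\in\mathcal F$ into $a_C$ turns these pairs into edges, so $|\mathcal F|\le d|Z|$ by (F1). Now return to $G$, contract each member of $\mathcal F$ to a vertex of its own, and delete the other components. This minor has $\cO(s)$ vertices, so by (F2) it has a tree decomposition of width $\cO(\sqrt s)$. In every bag, replace each $C\in\mathcal F$ by $N(C)$. As $C$ shared a bag with each of its neighbors, we get a tree decomposition of $G[Z]$, still of width $\cO(\sqrt s)$.

For every component $C$ of $G-Z$, some bag now contains $N(C)$. This is clear if $C\in\mathcal F$. Otherwise every pair in $N(C)$ is assigned to a member of $\mathcal F$, by maximality, and the Helly property applies. Attach to this bag a path of bags, each consisting of $N(C)$ and a window of at most four consecutive vertices of $C$. Doing so for all $C$ gives the required decomposition of $G$.
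\end{proof}

Next we state the main combinatorial lemma, which holds for all rooted digraphs. Its proof is in Section~\ref{sec:struct}.

\begin{lemma}\label{lem:struct}
Given a rooted digraph $D$, in polynomial time one can contract arcs to obtain a rooted digraph $D'$ such that
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\ell(D')=\ell(D)$, and
\item $UG(D')-S$ has bandwidth at most $3$ for some set $S$ of at most $80\,\ell(D)$ vertices.
\end{itemize}
\end{lemma}

The last ingredient is dynamic programming. The routine algorithm with running time $2^{\cO(w\log w)}n^{\cO(1)}$, which is the one used in~\cite{DFLRS}, is enough to recover their main theorem. The following version removes the logarithm as well.

\begin{lemma}$[\star]$\footnote{The statement marked $[\star]$ is proved in the appendix.}\label{lem:dp}
Given a rooted digraph $D$ and a tree decomposition of $UG(D)$ of width $w$, one can count the out-branchings of $D$ with exactly $j$ internal vertices, for every $j$, in time $2^{\cO(w)}n^{\cO(1)}$.
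\end{lemma}

\begin{theorem}\label{thm:lob}
On $n$-vertex digraphs whose underlying graph is $H$-minor-free, \LOB{} is solvable in time $2^{\cO(\sqrt k)}+n^{\cO(1)}$.
\end{theorem}
\begin{proof}
Try as the root each vertex from which all vertices are reachable, and compute the digraph $D'$ of Lemma~\ref{lem:struct}. Its underlying graph is again $H$-minor-free. By Lemmata~\ref{lem:tw} and~\ref{lem:struct}, there is a constant $c$ such that $\ell(D')<k$ implies $\tw(UG(D'))\le c\sqrt k$. Apply (F3) with $w=\lceil c\sqrt k\rceil$. If it reports that the treewidth exceeds $w$, answer yes. Otherwise use Lemma~\ref{lem:dp} to decide whether $\ell(D')\ge k$. Answer no if no root succeeds.

For some constants $a$ and $b$ the running time is $\cO(2^{a\sqrt k}n^b)$, and $2^{a\sqrt k}n^b\le 2^{2a\sqrt k}+n^{2b}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:struct}}\label{sec:struct}

Two out-branchings $T_1,T_2$ are {\em independent} if, whenever $x$ is an ancestor of $u$ in both, $x$ dominates $u$.

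\begin{lemma}[\cite{Whitty,GT}]\label{lem:two}
Every rooted digraph $D$ has two independent out-branchings (possibly equal).
\end{lemma}
\begin{proof}
We use induction on $|V(D)|$, the case of one vertex being trivial. We first partition $V(D)\setminus\{r\}$ into blocks $X_1,\dots,X_m$, with vertices $x_i\in X_i$, so that
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] every arc entering $X_i$ from outside ends at $x_i$;
\item[(b)] $x_i$ has an in-neighbor $p_i\in\{r\}\cup\bigcup_{j<i}X_j$ and an in-neighbor $q_i\in\{r\}\cup\bigcup_{j>i}X_j$.
\end{itemize}
Let $R$ be the set of non-root vertices not yet in a block. We maintain that $D_R=D[R\cup\{r\}]$ is rooted at $r$. While $R\neq\emptyset$, consider the vertices of $R$ that have an in-neighbor in $V(D)\setminus R$, and let $x_i$ be one {\em farthest} from $r$ in $D_R$. Let $X_i$ be the set of vertices that $x_i$ dominates in $D_R$.

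A vertex of $X_i\setminus\{x_i\}$ is farther from $r$ in $D_R$ than $x_i$, so it has no in-neighbor outside $R$. It has none in $R\setminus X_i$ either, as those vertices are reachable in $D_R-x_i$. This gives (a). In (b), $p_i$ exists by the choice of $x_i$, and for $q_i$ we take the predecessor of $x_i$ on a path from $r$ in $D_R$. Paths from $r$ in $D_R-x_i$ avoid all of $X_i$, so removing $X_i$ from $R$ preserves the invariant.

By (a), every path from $r$ to a vertex $u\in X_i$ ends with a path from $x_i$ to $u$ inside $X_i$. Thus $D[X_i]$ is rooted at $x_i$, and domination in $D[X_i]$ implies domination in $D$. By induction, each $D[X_i]$ has two independent out-branchings. Join the first ones by the arcs $p_ix_i$ to form $T_1$, and the second ones by the arcs $q_ix_i$ to form $T_2$. The path from $r$ to $u\in X_i$ reaches $X_i$ through earlier blocks in $T_1$, and through later blocks in $T_2$. So a vertex on both paths is $r$ or lies in $X_i$, and in either case it dominates $u$.
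\end{proof}

Call a vertex $v\ne r$ {\em regular} for an out-branching $T$ if $v$ is an only child in $T$, and every in-neighbor of $v$ in $D$ is its parent or its descendant in $T$. All other vertices, including $r$, are {\em irregular}.

\begin{lemma}\label{lem:regular}
For every out-branching $T$ of a rooted digraph $D$, at most $8\,\ell(D)$ vertices are irregular.
\end{lemma}
\begin{proof}
Put $\ell=\ell(D)$. In any out-branching at most $2\ell-2$ vertices have a sibling. Indeed, if an internal vertex $x$ has $c_x$ children, then $\sum_x(c_x-1)\le\ell-1$, and $c_x\le2(c_x-1)$ whenever $c_x\ge2$.

Fix a preorder of $T$, and let $W$ be the set of vertices with at least two earlier in-neighbors. We show that $|W|\le3\ell$. Any choice of an earlier in-neighbor as the parent of each non-root vertex gives an out-branching. Let $T^*$ be one of these with the most leaves. For each $v\in W$ that is an only child in $T^*$, pick an earlier in-neighbor $f(v)$ other than its parent in $T^*$. Moving $v$ under $f(v)$ turns that parent into a leaf, so $f(v)$ must be a leaf of $T^*$. Moreover $f$ is injective, since moving two such vertices under the same leaf would create two leaves and destroy one. Hence $|W|\le\ell+(2\ell-2)\le 3\ell$.

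Now take two preorders of $T$ that visit the children of every vertex in opposite orders. The parent of $v$ precedes $v$ in both, and every non-descendant of $v$ precedes $v$ in at least one. So an irregular vertex is the root, has a sibling in $T$, or belongs to the set $W$ of one of the two preorders. There are at most $1+(2\ell-2)+6\ell$ such vertices.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:struct}}]
We obtain $D'$ by applying the following rule for as long as possible, which takes polynomial time.
\begin{quote}
{\em If $xy$ is an arc, $x$ dominates $y$, and $y$ dominates some vertex $z\neq y$, then contract $xy$.}
\end{quote}
Here $y\ne r$ and $z\ne x$. If $x=r$, the merged vertex becomes the root.

\begin{claim}\label{claim:rule}
The rule does not change the maximum number of leaves.
\end{claim}
\begin{proof}
In any out-branching, $x$ is a proper ancestor of $y$, and $y$ of $z$, so both $x$ and $y$ are internal. Moving $y$ under $x$ and then contracting $xy$ loses no leaf.

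Conversely, take an out-branching of the contracted digraph. The merged vertex lies on the path to $z$, so it is internal. If it has a parent $p$, then $p$ is reachable in the original digraph without using $x$. Since $x$ dominates $y$, there is no arc $py$, and so $px$ is an arc. We may therefore replace the merged vertex by the arc $xy$, attaching each of its children to an in-neighbor in $\{x,y\}$. Again no leaf is lost.
\end{proof}

Let $T_1,T_2$ be independent out-branchings of $D'$. If an arc lies in both trees, its tail dominates its head. As the rule does not apply to $D'$,
\begin{equation}\label{eq:shared}
\text{no two consecutive arcs $xy$, $yz$ of $T_1$ both belong to $T_2$.}
\end{equation}
Fix a preorder of $T_1$. Let $S$ contain every vertex that is irregular for $T_1$ or for $T_2$, together with the (up to) four vertices immediately before it. By Lemma~\ref{lem:regular} and Claim~\ref{claim:rule}, $|S|\le5\cdot2\cdot8\,\ell(D)=80\,\ell(D)$.

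\begin{claim}\label{claim:short}
If $uv$ is an arc of $D'$ and $v\notin S$, then $u$ and $v$ are at most three positions apart.
\end{claim}
\begin{proof}
Suppose not. Since $v$ is regular for $T_1$, its parent comes immediately before it, and so $u$ is a $T_1$-descendant of $v$, at least four positions later. Let $v_0=v$, and let $v_1,\dots,v_4$ be the next four vertices. As $v\notin S$, all five are regular for both trees. In particular each of $v_1,\dots,v_4$ is the only $T_1$-child of the vertex before it, so the $T_1$-path from $v$ to $u$ begins with $v_0v_1v_2v_3v_4$.

By (\ref{eq:shared}), at least two of these four arcs are missing from $T_2$. Let $v_{i-1}v_i$ and $v_{j-1}v_j$, with $i<j$, be the first two. The in-neighbor $v_{i-1}$ of $v_i$ is not its $T_2$-parent, so by regularity $v_i$ lies on the $T_2$-path from the root to $v_{i-1}$. That path ends with $v_0\dots v_{i-1}$. In the same way, $v_j$ lies on the $T_2$-path to $v_{j-1}$, which ends with $v_i\dots v_{j-1}$. Hence, in $T_2$,
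\[
v_j\text{ is a proper ancestor of }v_i,\qquad\text{and}\qquad v_i\text{ is a proper ancestor of }v.
\]
Since $v$ is regular for $T_2$, the vertex $u$ is its $T_2$-parent or a $T_2$-descendant. Either way $v_i$ is an ancestor of $u$ in $T_2$. It is also one in $T_1$, so $v_i$ dominates $u$. But following $T_2$ from the root to $v_j$, and then $T_1$ from $v_j$ to $u$, avoids $v_i$. This is a contradiction.
\end{proof}

By Claim~\ref{claim:short}, the preorder shows that $UG(D')-S$ has bandwidth at most $3$.
\end{proof}

\section{Many Internal Vertices -- A Small Vertex Cover}

For \IOB{} no reduction rule is needed. The following known observation takes the place of Lemma~\ref{lem:struct}.

\begin{lemma}[\cite{GRK}]\label{lem:vc}
If every out-branching of a rooted digraph $D$ has fewer than $k$ internal vertices, then $UG(D)$ has a vertex cover of size less than $2k$.
\end{lemma}
\begin{proof}
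Take an out-branching with the most internal vertices. Let $S$ consist of its internal vertices and of all vertices that are only children, so that $|S|<2k$. If an arc $uv$ avoids $S$, then $u$ and $v$ are leaves and $v$ has a sibling. Moving $v$ under $u$ makes $u$ internal and keeps the old parent of $v$ internal, a contradiction.
\end{proof}

\begin{theorem}\label{thm:iob}
On $n$-vertex digraphs whose underlying graph is $H$-minor-free, \IOB{} is solvable in time $2^{\cO(\sqrt k)}+n^{\cO(1)}$.
\end{theorem}
\begin{proof}
Try each possible root. Deleting a vertex cover leaves a graph with no edges. So by Lemmata~\ref{lem:tw} and~\ref{lem:vc}, either the answer is yes or $\tw(UG(D))=\cO(\sqrt k)$. Apply (F3) and Lemma~\ref{lem:dp} as in the proof of Theorem~\ref{thm:lob}.
\end{proof}

\section{Conclusion and Discussions}

The algorithm for \LOB{} consists of one contraction rule, a treewidth test and dynamic programming. The two trees and the set $S$ occur only in its analysis. For both problems, a solution can also be constructed within the same time bound: delete arcs one at a time as long as the answer stays yes, and what remains is the desired out-branching.

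We have not tried to optimize the constant $80$ in Lemma~\ref{lem:struct}. The closing observation of~\cite{DFLRS} on {\sc $k$-Directed Path} is independent of the out-branching theorems, and we have not revisited it. It would be interesting to know whether Claim~\ref{claim:short} also shortens the proof of the linear kernel for rooted \LOB{} in~\cite{BKPS}, which our argument does not give.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:dp}}

We use the determinant method of Bodlaender et al.~\cite{BCKN}, together with the identity behind Tutte's directed matrix-tree theorem.

\begin{proof}
Assume $n\ge2$. Delete the arcs entering $r$, let $A$ be the set of remaining arcs, and fix a linear order on $U=V(D)\setminus\{r\}$. Give each arc $uv$ the column vector $e_v-e_u\in\mathbb Z^U$, where $e_r=0$. For a set $F$ of arcs with distinct heads and a set $R\subseteq U$ of the same size, let $\det(F,R)$ be the determinant of the columns of $F$, ordered by their heads and restricted to the rows $R$. The empty determinant is $1$.

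Suppose the set of heads of $F$ is $U$. If $F$ is an out-branching, then $\det(F,U)=1$, since rearranging both rows and columns in preorder gives a triangular matrix with unit diagonal. Otherwise $F$ contains a directed cycle, whose columns sum to zero, and $\det(F,U)=0$. It therefore suffices to sum $\det(F,U)$ over all such $F$ with exactly $j$ distinct tails.

\smallskip\noindent{\bf Tables.}
For $B\subseteq A$, let $V(B)$ be the set of ends of its arcs, and let $\partial B=V(B)\cap V(A\setminus B)$. By duplicating bags, make the decomposition tree rooted and binary, and assign to each arc its own leaf whose bag contains both its ends. If $B$ is the set of arcs assigned in the subtree of a node, then $\partial B$ lies in the bag of that node, so $|\partial B|\le w+1$.

A {\em state} for $B$ is a tuple $(C,R,I,j)$ with
\[
V(B)\setminus(\partial B\cup\{r\})\ \subseteq\ C,R\ \subseteq\ V(B)\setminus\{r\},\qquad |C|=|R|,\qquad I\subseteq\partial B,\qquad 0\le j\le n.
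\]
There are at most $8^{w+1}(n+1)$ states. Let $g_B(C,R,I,j)$ be the sum of $\det(F,R)$ over all $F\subseteq B$ whose heads are distinct and form $C$, and whose set of tails has size $j$ and meets $\partial B$ in $I$. The numbers we want are $g_A(U,U,\emptyset,j)$. At a leaf we have $|B|\le1$, and the table is computed directly.

\smallskip\noindent{\bf Recurrence.}
Let $B$ be the disjoint union of the sets $B_1,B_2$ of the two children of a node. For disjoint $X,Y\subseteq U$ put $\varepsilon(X,Y)=(-1)^{|\{(x,y)\in X\times Y\,:\,x>y\}|}$. Laplace expansion along the columns of $F\cap B_1$ gives
\[
g_B(C,R,I,j)=\sum\varepsilon(C_1,C_2)\,\varepsilon(R_1,R_2)\;g_{B_1}(C_1,R_1,I_1,j_1)\;g_{B_2}(C_2,R_2,I_2,j_2),
\]
where the sum is over the pairs of states with
\[
C=C_1\sqcup C_2,\qquad R=R_1\sqcup R_2,\qquad I=(I_1\cup I_2)\cap\partial B,\qquad j=j_1+j_2-|I_1\cap I_2|.
\]
Restricting the sum to states omits no nonzero term. Indeed, such a term has $C_i,R_i\subseteq V(B_i)$ for $i=1,2$. A non-root vertex of $V(B_i)\setminus\partial B_i$ lies in $C$ and $R$ but not in $V(B_{3-i})$, so it lies in $C_i$ and $R_i$. The conditions on $I$ and $j$ describe the tails correctly because $\partial B\cap V(B_i)\subseteq\partial B_i$ and $V(B_1)\cap V(B_2)\subseteq\partial B_1\cap\partial B_2$.

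All entries have polynomially many bits. Going through all pairs of states at each node thus takes total time $2^{\cO(w)}n^{\cO(1)}$.
\end{proof}

\end{document}
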